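\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1.04in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newtheorem{question}{Open question}
\newcommand{\G}{\mathcal{G}}

\begin{document}

\title{Temporal Cliques Admit Spanners of Size $5n/2+o(n)$,\\ but Not Always $2n+o(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a complete graph on $n$ vertices whose edges carry time labels. A \emph{temporal spanner} is a set of edges in which every vertex can reach every other vertex along non-decreasing labels. Casteigts, Peters, and Schoeters~\cite{CPS21} proved that a spanner with $O(n\log n)$ edges always exists, and asked whether $2n-3$ edges are always enough. The best known bound, due to Balig\'acs~\cite{Bal26}, is $7n$. In this paper, we show that a spanner with $5n/2+o(n)$ edges always exists and can be computed in polynomial time. We also construct temporal cliques in which every spanner has at least $33n/16-o(n)$ edges, which answers the $2n-3$ question negatively.
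\end{abstract}

\section{Introduction}

In many networks, a link can only be used at certain times. Temporal graphs model this by attaching time labels to the edges, and information travels along \emph{journeys}, which traverse edges in chronological order. A temporal graph is \emph{temporally connected} if there is a journey from each vertex to each other vertex. Two journeys cannot always be concatenated, so it is not clear how many edges are needed to certify this property. We study this number for complete graphs.

\subsection{Sparse Temporal Spanners and Related Work}

The search for sparse temporally connected subgraphs, or \emph{temporal spanners}, goes back to Kempe, Kleinberg, and Kumar~\cite{KKK02}. In general, $\Omega(n^2)$ edges may be required~\cite{AF16}. For complete graphs, Casteigts, Peters, and Schoeters~\cite{CPS21} proved that $O(n\log n)$ edges suffice. When adjacent edges have single and distinct labels, gossip theory gives a lower bound of $2n-4$ (see~\cite{Bum81}). The computer search reported in~\cite{CPS21} found no clique that needs more than $2n-3$ edges, and its authors asked whether $O(n)$ edges, or even $2n-3$ edges, always suffice.

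Angrick \emph{et al.}~\cite{ABF24} and Carnevale, Casteigts, and Corsini~\cite{CCC25} developed the reduction of this problem to complete bipartite graphs, and obtained linear bounds for several classes. Balig\'acs~\cite{Bal26} then settled the first question by proving that $7n$ edges always suffice. To our knowledge, $2n-O(1)$ and $7n$ are the best previous bounds for the worst case. Spanners whose journeys have few hops are studied in~\cite{BDG22,BBB26}.

\subsection{Contributions}

We improve both bounds. First, every temporal clique admits a spanner with at most
\[
\tfrac52\,n+O(n^{4/5}\log^4 n)
\]
edges (Theorem~\ref{th:upper}). Second, there are temporal cliques whose spanners all have at least $\frac{33}{16}n-o(n)$ edges (Theorem~\ref{th:lower}). Thus the second question of~\cite{CPS21} has a negative answer, even if $2n-3$ is relaxed to $2n+o(n)$. Both results are asymptotic, and we do not determine the optimal constant.

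Several ingredients come from earlier work. Delegation and the reduction to a balanced bipartite instance are due to~\cite{CPS21,CCC25}. Our use of forests is related to the fact, proved in~\cite{CCC25}, that recursively $k$-hop dismountable cliques have spanners with at most $2n$ edges for any $k$. Grouping vertices at a common early neighbour is used in~\cite{CPS21,BDG22,BBB26}. Our \emph{walls} are a variant of the pairs of extended stars of Balig\'acs~\cite{Bal26}, and Lemma~\ref{lem:dichotomy} is modelled on the dichotomy in that paper, whose linear bound we also apply to small sub-instances. The new steps are an accounting lemma, under which two edges per vertex of the bipartite instance are free, and the use of two walls that repair each other's exceptions. The lower bound modifies the shifted matching graph of~\cite{ABF24}.

Section~\ref{sec:defs} gives the definitions and basic techniques. Section~\ref{sec:delegation} proves the accounting lemma. Section~\ref{sec:walls} introduces walls and proves the upper bound, and Section~\ref{sec:time} reviews the resulting algorithm. Section~\ref{sec:lower} proves the lower bound. Open questions and remarks follow in Sections~\ref{sec:open} and~\ref{sec:conclusion}.

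\section{Definitions and Basic Results}
\label{sec:defs}

\subsection{Model and Definitions}

A \emph{temporal clique} $\G$ is a complete graph on a set $V$ of $n\ge2$ vertices with a label $\lambda(uv)$ on each edge $uv$. Only the order of the labels matters. The clique is \emph{simple} if adjacent edges have different labels. A \emph{journey} is a walk with non-decreasing labels. We allow the empty journey, which meets every constraint on departure and arrival times. A journey can be shortened to a path that leaves no earlier and arrives no later, and in a simple clique the labels of this path are strictly increasing. A \emph{spanner} is a set of edges that contains a journey from each vertex to each other vertex.

If an edge has several labels, we keep one of them, and we break ties between edges arbitrarily. A spanner of the resulting clique is a spanner of the original one~\cite{CPS21}. For the upper bound, we therefore assume that all labels are distinct. We say that $u$ comes \emph{before $v$ at $x$} if $\lambda(xu)<\lambda(xv)$, and we use \emph{after}, \emph{first}, and \emph{last} accordingly.

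A \emph{bi-clique} $(A,B)$ is a labelled complete bipartite graph. We call the vertices of $A$ \emph{rows} and those of $B$ \emph{columns}, and we only ask for journeys from rows to columns. Every statement has a \emph{dual}, obtained by reversing time and exchanging rows and columns.

\begin{theorem}[Balig\'acs~\cite{Bal26}]
\label{th:bal}
Every bi-clique $(A,B)$ has a set of at most $10\min(|A|,|B|)+2(|A|+|B|)$ edges, computable in polynomial time, in which every row reaches every column.
\end{theorem}

\subsection{Basic Techniques}

We use the greedy bound for hitting sets: given $m\ge 2$ subsets of size $k$ of a set of size $N$, one can find $O((N/k)\log m)$ elements that meet all of them. The next two lemmas serve many rows with one edge per row and few common edges.

\begin{lemma}[Few columns]
\label{lem:few}
Let $\emptyset\ne C\subseteq B$, and let $g(a)$ be the first column of $C$ at row $a$. There is a set $D$ of at most $15|C|$ edges such that every row $a$ reaches every column of $C$ in $D\cup\{ag(a)\}$, by a journey that starts with $ag(a)$.
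\end{lemma}

\begin{proof}
For each $c\in C$, among the rows $a$ with $g(a)=c$ (if any), call the last one at $c$ their representative, and select its edge to $c$. Every row reaches its representative $a^*$ at time $\lambda(a^*g(a^*))$, which is no later than any edge between $a^*$ and $C$. Now apply Theorem~\ref{th:bal} to the representatives and $C$.
\end{proof}

\begin{lemma}[Bundling]
\label{lem:bundle}
Let $g$ map some of the rows to a set $C$ of columns, and let $\Pi$ be a set of pairs $(b,\tau)$, where $b$ is a column and $\tau$ is a time. There is a set $D$ of at most $2|C||\Pi|$ edges with the following property. If $(b,\tau)\in\Pi$ and $\lambda(ag(a))\le\lambda(ab)\le\tau$, then $a$ reaches $b$ by time $\tau$ in $D\cup\{ag(a)\}$, by a journey that starts with $ag(a)$.
\end{lemma}

\begin{proof}
For each $c\in C$ and $(b,\tau)\in\Pi$, consider the rows $a$ with $g(a)=c$ and $\lambda(ac)\le\lambda(ab)\le\tau$. If there are any, let $a^*$ be the last one at $c$, and select $a^*c$ and $a^*b$. The journey is $(a,c,a^*,b)$.
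\end{proof}

\section{Delegation along Forests}
\label{sec:delegation}

This section reduces the problem to a bi-clique. Instead of paying for each delegation when it is made, we pay for all of them at the end with two forests.

\subsection{The Core of a Clique}

\begin{lemma}
\label{lem:core}
There are disjoint sets $A,B\subseteq V$ of the same size $m\le n/2$ such that every vertex $v$ has the following properties.
\begin{enumerate}
\item It reaches some $a\in A$ no later than the first edge between $a$ and $B$.
\item It is reached from some $b\in B$ by a journey that leaves no earlier than the last edge between $b$ and $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U\subseteq V$ with $|U|\ge2$, and let $f(a)$ be the first vertex of $U\setminus\{a\}$ at $a$. Call $A\subseteq U$ an \emph{entry set} of $U$ if every vertex of $V$ reaches some $a\in A$ by time $\lambda(af(a))$. Define \emph{exit sets} dually. The set $V$ is an entry set and an exit set of itself. Choose an inclusion-minimal $U$ that has both an entry set and an exit set, and choose these sets $A$ and $B$ inclusion-minimal.

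If $a$ and $f(a)$ both belonged to $A$, then a vertex that reaches $f(a)$ in time could continue to $a$, so $f(a)$ would be superfluous. If $f(a)=f(a')$ for distinct $a,a'\in A$, then the one that comes first at $f(a)$ would be superfluous. Thus $f$ maps $A$ injectively into $U\setminus A$, and $|A|\le|U|/2$. Dually, $|B|\le|U|/2$.

If $|U|=2$, then each of its vertices forms both an entry set and an exit set, and we take one for $A$ and the other for $B$. If $|U|\ge3$, then $A\cup B=U$, because $A$ and $B$ would remain entry and exit sets after deleting any other vertex from $U$. Hence $A$ and $B$ are disjoint and have size $|U|/2$.
\end{proof}

We call the bi-clique $(A,B)$ the \emph{core} of $\G$.

\subsection{Private and Shared Edges}

Say that a vertex \emph{reaches the edge} $x$ if it reaches an endpoint of $x$ by time $\lambda(x)$. Using $x$, it then reaches both endpoints by that time.

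\begin{lemma}
\label{lem:forest}
Suppose that every vertex reaches an edge of a set $X_0$. Then there are $X\subseteq X_0$ and a set $F$ of at most $n-2|X|$ edges such that every vertex reaches an edge of $X$ by a journey in $F$.
\end{lemma}

\begin{proof}
Let $X\subseteq X_0$ be inclusion-minimal such that every vertex reaches an edge of $X$. No journey that leaves an endpoint of $x\in X$ at time $\lambda(x)$ or later reaches another edge of $X$, since $x$ would be superfluous. In particular, $X$ is a matching.

For each of the $n-2|X|$ vertices $v$ not covered by $X$, take a journey from $v$ that reaches an edge of $X$, is a path, and leaves at the latest possible time $\theta(v)$. Put its first edge $vw$ in $F$. If $w$ is an endpoint of some $x\in X$, then $\theta(v)\le\lambda(x)$, as otherwise the rest of the journey would contradict the previous paragraph. If not, then the path continues from $w$, so $\theta(w)>\theta(v)$. Following the chosen edges from $v$ therefore gives a journey that reaches an edge of $X$.
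\end{proof}

A \emph{plan} consists of a set $D$ of \emph{shared} edges of the core and, for each column $b$, a set $N(b)$ of one or two \emph{private} edges of the core incident to $b$. Writing $N(B')=\bigcup_{b\in B'}N(b)$, we require the following.
\begin{quote}
For every $B'\subseteq B$ and every row $a$, there is a set $N(a)$ of at most two edges of the core such that, in $D\cup N(a)\cup N(B')$, the row $a$ reaches each $b\in B'$ no later than the last edge of $N(b)$.
\end{quote}
The \emph{cost} of the plan is $|D|$.

\begin{lemma}[Accounting]
\label{lem:plan}
If the core has a plan of cost $|D|$, then $\G$ has a spanner with at most $2n+|D|$ edges.
\end{lemma}

\begin{proof}
Let $y(b)$ be the last edge of $N(b)$. By Lemma~\ref{lem:core}, the dual of Lemma~\ref{lem:forest} applies to these edges. It gives a non-empty $B'\subseteq B$ and a set $F^+$ of at most $n-2|B'|$ edges, through which every vertex is reached from some $y(b)$ with $b\in B'$.

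Take the sets $N(a)$ for this $B'$, and let $x(a)$ be the first edge incident to $a$ in $D\cup N(a)\cup N(B')$. By Lemmas~\ref{lem:core} and~\ref{lem:forest}, there are $A'\subseteq A$ and a set $F^-$ of at most $n-2|A'|$ edges, through which every vertex reaches some $x(a)$ with $a\in A'$.

Select $D$, $F^-$, $F^+$, and the sets $N(v)$ for $v\in A'\cup B'$. These are at most $2n+|D|$ edges. Every vertex reaches some $a\in A'$ by time $\lambda(x(a))$. It continues to each $b\in B'$ by time $\lambda(y(b))$, and from there to every vertex.
\end{proof}

\section{The Wall Technique}
\label{sec:walls}

It remains to find a plan of cost $m+o(m)$. Let $k=\lceil m^{1/5}\rceil$, and assume that $m$ is large enough that $2\le k^3\le m$. A \emph{wall} $(s,t,S,T)$ consists of a row $s$, a column $t$, a set $S$ of fewer than $k$ rows, and a set $T$ of fewer than $k^3$ columns, such that
\begin{equation}
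\label{eq:wall}
\text{no } a\in A\setminus S \text{ and } b\in B\setminus T \text{ satisfy } \lambda(sb)\le\lambda(ab)\le\lambda(at).
\end{equation}
The motivation is as follows. If $S$ and $T$ were empty, then each edge $ab$ could be used on the way to $s$ or on the way from $t$. The two stars at $s$ and $t$, extended by one edge per vertex as in~\cite{Bal26}, would connect all rows to all columns. Serving $T$ by Lemma~\ref{lem:few} takes one more edge per row, and serving $S$ would take one more edge per column. We avoid the latter by using a second wall.

\subsection{Finding Walls or Sparsifying}

\begin{lemma}
\label{lem:dichotomy}
Let $S_0$ be a set of at most $k$ rows, $T_0$ a set of at most $k^3$ columns, and $t_0$ a column. Either there is a plan of cost $O(k^4\log^4m)$, or there is a wall $(s,t,S,T)$ with $(S\cup\{s\})\cap S_0=\emptyset$, $t\notin T_0$, and $t_0\notin T$.
\end{lemma}

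\begin{proof}
We first group the columns. Let $R$ consist of $S_0$, a hitting set for the last $k$ rows at each column, and all rows that are among the last $k$ at more than $k^2$ columns. There are at most $m/k$ rows of the third kind, so $|R|=O(k^4\log m)$. Let $r(b)$ be the last row of $R$ at $b$, and let $Q(b)$ be the set of rows after $r(b)$ at $b$. Then $|Q(b)|<k$, the set $Q(b)$ is disjoint from $R$, and each row lies in at most $k^2$ of these sets. Group the columns $b\notin T_0$ by the value of $r(b)$, and represent each group by its first column at $r(b)$. Let $B^*$ be the set of representatives, so $|B^*|\le|R|$.

Next we group the rows. Let $C$ consist of $t_0$, a hitting set for the first $k^3$ columns at each row, and (if $|B^*|\ge k^2$) a hitting set for the first $k^2$ columns of $B^*$ at each row. Then $|C|=O(k^2\log^2m)$. Let $g(a)$ be the first column of $C$ at $a$, and let $P(a)$ be the set of columns before $g(a)$ at $a$. Then $|P(a)|<k^3$, $|P(a)\cap B^*|<k^2$, and $t_0\notin P(a)$. Group the rows $a\notin S_0$ by the value of $g(a)$, and represent each group by its last row at $g(a)$. Let $A^*$ be the set of representatives, so $|A^*|\le|C|$.

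If $(s,t,Q(t),P(s))$ is a wall for some $(s,t)\in A^*\times B^*$, then we are done, so suppose that it never is. We select shared edges so that each $s\in A^*$ has a journey to each $t\in B^*$ that leaves no earlier than $\lambda(sg(s))$ and arrives no later than $\lambda(r(t)t)$. There are two kinds of pairs.
\begin{itemize}
\item At most $2k^2|A^*|$ pairs have $t\in P(s)$ or $s\in Q(t)$. For each of them, the failure of~\eqref{eq:wall} gives a journey $(s,b,a,t)$ with $b\notin P(s)$ and $a\notin Q(t)$. It meets both time constraints, and we select its edges.
\item For the other pairs, let $\rho(t)$ be the last row of $A^*\setminus Q(t)$ at $t$. Then
\[
\lambda(sg(s))\le\lambda(st)\le\lambda(\rho(t)t)\le\lambda(r(t)t).
\]
Select the edges $\rho(t)t$, and apply the dual of Lemma~\ref{lem:bundle} to $\rho$ and the pairs $(s,\lambda(sg(s)))$ with $s\in A^*$. This takes at most $|B^*|+2|A^*|^2$ edges.
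\end{itemize}
Also select the edges $sg(s)$ for $s\in A^*$ and $r(t)t$ for $t\in B^*$, and the edges given by Lemma~\ref{lem:few} for $T_0$ and by its dual for $S_0$. (Here and below, steps that concern an empty set are skipped.) There are $O(k^4\log^4m)$ shared edges in total.

The private edges of a row $a$ are $ag(a)$ and its first edge to $T_0$. Those of a column $b\notin T_0$ are $r(b)b$ and its last edge to $S_0$. A column of $T_0$ takes its last edge in the core, so that any arrival time is acceptable. Pairs $(a,b)$ with $a\in S_0$ or $b\in T_0$ are connected by Lemma~\ref{lem:few} or its dual. For any other pair, with representatives $s$ and $t$, concatenate $(a,g(a),s)$, the selected journey from $s$ to $t$, and $(t,r(b),b)$.
\end{proof}

\subsection{Sparsifying between Two Walls}

Two walls $(s_1,t_1,S_1,T_1)$ and $(s_2,t_2,S_2,T_2)$ are \emph{independent} if $S_1\cup\{s_1\}$ and $S_2\cup\{s_2\}$ are disjoint, $t_1\ne t_2$, $t_1\notin T_2$, and $t_2\notin T_1$.

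\begin{lemma}
\label{lem:two}
If there are two independent walls, then there is a plan of cost $m+O(k^4)$.
\end{lemma}

\begin{proof}
Throughout the proof, $\{i,j\}=\{1,2\}$. Let $C=T_1\cup T_2\cup\{t_1,t_2\}$ and $R=S_1\cup S_2$, and call the rows outside $R$ \emph{regular}. Let $g(a)$ be the first column of $C$ at $a$, and let $r(b)$ be the last row of $R$ at $b$. Partition the rows, and the columns outside $C$, by setting
\[
A_i=\{a\in A:\lambda(at_j)<\lambda(at_i)\},\qquad
B_i=\{b\in B\setminus C:\lambda(s_jb)<\lambda(s_ib)\}.
\]
We need two consequences of~\eqref{eq:wall}. First,
\begin{equation}
\label{eq:cross}
\lambda(at_j)<\lambda(s_it_j)<\lambda(s_ib)\qquad\text{for all regular } a\in A_i \text{ and all } b\in B_i.
\end{equation}
Indeed, if the left inequality failed, then the pair $(a,t_j)$ would violate~\eqref{eq:wall} for wall $i$. If the right one failed, then the pair $(s_i,b)$ would violate it for wall $j$. Second, for $b\in B_i$, let $\Lambda(b)$ be the set of rows of $A_j\cup R$ that come after $s_i$ at $b$. These rows also come after $s_j$ at $b$, so for both $\ell\in\{1,2\}$,
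\begin{equation}
\label{eq:late}
\lambda(at_\ell)<\lambda(ab)\qquad\text{for all } a\in\Lambda(b)\setminus S_\ell.
\end{equation}

\medskip\noindent\textbf{Shared edges.} For both values of $i$, the set $D$ contains:
\begin{enumerate}
\item[(D1)] the edge $at_i$ for each $a\in A_i$;
\item[(D2)] the edge $s_it_j$, and the edges $\sigma t_i$ and $\sigma g(\sigma)$ for each $\sigma\in R$;
\item[(D3)] the edges of Lemma~\ref{lem:few} for $C$;
\item[(D4)] the edges of Lemma~\ref{lem:bundle} for $g$ and the pairs $(t_i,\lambda(\sigma t_i))$ with $\sigma\in R\cup\{s_1,s_2\}$;
\item[(D5)] the edges of the dual of Lemma~\ref{lem:bundle} for $r$ and the pairs $(\sigma,\lambda(\sigma t_i))$ with $\sigma\in R$;
\item[(D6)] for each $\sigma\in S_j$, the edge $\pi(\sigma)t_i$, where $\pi(\sigma)$ is the first at $t_j$ among the rows of $A_j$ that come after $\sigma$ at $t_i$ (if there are any).
\end{enumerate}
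There are $m$ edges in (D1), and $O((|C|+|R|)(|R|+1))=O(k^4)$ others.

\medskip\noindent\textbf{Private edges of columns.} A column of $C$ takes its last edge in the core. A column $b\in B_i$ takes the edge $s_ib$ and, if $\Lambda(b)\ne\emptyset$, a second edge through which all rows of $\Lambda(b)$ reach it. Each regular row $a$ will have $ag(a)$ as a private edge, so it can use (D4). There are two cases.

\smallskip\noindent\emph{Case 1: $\Lambda(b)\setminus S_i$ is not empty, and its last row $\sigma$ at $t_i$ belongs to $S_j$.} The second edge is $r(b)b$. No row lies in both $S_1$ and $S_2$, so by~\eqref{eq:late} and (D5) every row of $\Lambda(b)\cap R$ reaches $b$ through this edge. Moreover, $\sigma$ can do so leaving no earlier than $\lambda(\sigma t_i)$. A regular row of $\Lambda(b)$ comes before $\sigma$ at $t_i$. By (D4) it reaches $t_i$ by time $\lambda(\sigma t_i)$, and it continues to $\sigma$ and then to $b$.

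\smallskip\noindent\emph{Case 2: otherwise.} Then $\Lambda(b)\setminus S_j$ is not empty. Let $z$ be its last row at $t_j$. The second edge is $zb$. Each $a\in\Lambda(b)\setminus S_j$ has its edge to $t_j$ in $D$, and $(a,t_j,z,b)$ is a journey by~\eqref{eq:late}. Now let $\sigma\in\Lambda(b)\cap S_j$. Since Case 1 does not apply, the last row $a'$ of $\Lambda(b)\setminus S_i$ at $t_i$ is regular. So $a'$ lies in $A_j$ and comes after $\sigma$ at $t_i$. Hence $\pi(\sigma)$ exists, and
\[
\lambda(\sigma t_i)<\lambda(\pi(\sigma)t_i)<\lambda(\pi(\sigma)t_j)\le\lambda(a't_j)\le\lambda(zt_j)<\lambda(zb).
\]
Thus $(\sigma,t_i,\pi(\sigma),t_j,z,b)$ is a journey in $D\cup\{zb\}$.

\medskip\noindent\textbf{Private edges of rows.} Given $B'\subseteq B$, let $\beta_i(a)$ be the first at $s_i$ among the columns $b\in B_i\cap B'$ with $\lambda(ab)\le\lambda(s_ib)$. A regular row $a\in A_j$ takes $ag(a)$ and $a\beta_i(a)$. A row $a\in R$ takes $a\beta_1(a)$ and $a\beta_2(a)$. Undefined edges are omitted.

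\medskip\noindent\textbf{Validity.} Let $a\in A$ and $b\in B'$. If $b\in C$, use $ag(a)$ and (D3). Suppose that $b\in B_i$. If $a$ is a regular row of $A_i$, then by~\eqref{eq:cross} and (D4) it reaches $t_j$ by time $\lambda(s_it_j)$, and it continues through $s_i$ to $b$. Otherwise $a\in A_j\cup R$. The case $a\in\Lambda(b)$ was treated above. If $a\notin\Lambda(b)$, then $\beta_i(a)$ exists and $(a,\beta_i(a),s_i,b)$ is a journey in $N(a)\cup N(B')$. All of these journeys to $b\in B_i$ end with a private edge of $b$.
\end{proof}

\begin{theorem}
\label{th:upper}
Every temporal clique on $n$ vertices has a spanner with at most $\frac52n+O(n^{4/5}\log^4n)$ edges.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:plan} and $m\le n/2$, it suffices to find a plan of cost $m+O(n^{4/5}\log^4n)$. If $m$ is below a fixed constant, share all edges of the core. Otherwise, apply Lemma~\ref{lem:dichotomy} with $S_0=T_0=\emptyset$ and any $t_0$. If it returns a wall $(s_1,t_1,S_1,T_1)$, apply it again with $S_0=S_1\cup\{s_1\}$, $T_0=T_1\cup\{t_1\}$, and $t_0=t_1$. Either one of the two applications returns a plan of the required cost, or we have two independent walls and Lemma~\ref{lem:two} applies.
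\end{proof}

\section{Time Complexity and Summary of the Algorithm}
\label{sec:time}

The algorithm computes the core, searches for at most two walls, builds a plan, and adds the two forests. The minimal sets in Lemmas~\ref{lem:core} and~\ref{lem:forest} only need to be minimal under deletion of a single element. Each deletion is tested by computing earliest arrival or latest departure times, which takes one scan of the sorted edges per vertex. Hitting sets are found greedily, and~\eqref{eq:wall} is checked in time $O(m^2)$ for each candidate wall. The remaining steps select first or last edges in given sets, or call the algorithm of Theorem~\ref{th:bal}. The running time is therefore polynomial.

\section{Cliques that Need More than $2n$ Edges}
\label{sec:lower}

In this section, all journeys are taken to be paths.

\subsection{Twisted Cliques}

Let $m\ge4$ be even and $n=2m$. The \emph{twisted clique} has rows $a_i$ and columns $b_j$, with indices modulo $m$. The \emph{cross edge} $a_ib_j$ has \emph{height} $h=(j-i)\bmod m$ and label
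\[
\lambda(a_ib_j)=\begin{cases}
h+2/3&\text{if $j$ is even and } 1\le h\le m-3,\\
h-2/3&\text{if $j$ is odd and } 2\le h\le m-2,\\
h&\text{otherwise.}
\end{cases}
\]
Without the terms $\pm2/3$, this is the shifted matching graph of~\cite{ABF24}. As in that paper, we complete it to a clique by placing the column--column edges before all cross edges and the row--row edges after them. We give these edges distinct labels, so the clique is simple. A journey from a row to a column uses only cross edges.

\begin{figure}[htb]
\[
\begin{array}{c|cc|cc|cc}
 &b_0&b_1&b_2&b_3&b_4&b_5\\\hline
a_0&0&3&\mathbf{8}&\mathbf{7}&12&15\\
a_1&15&0&\mathbf{5}&\mathbf{4}&\mathbf{11}&\mathbf{10}\\
a_2&12&15&0&3&\mathbf{8}&\mathbf{7}\\
a_3&\mathbf{11}&\mathbf{10}&15&0&\mathbf{5}&\mathbf{4}\\
a_4&\mathbf{8}&\mathbf{7}&12&15&0&3\\
a_5&\mathbf{5}&\mathbf{4}&\mathbf{11}&\mathbf{10}&15&0
\end{array}
\]
\caption{\label{fig:twist}The labels of the cross edges for $m=6$, multiplied by $3$. Exchanged pairs are in bold.}
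\end{figure}

At a column, the labels increase with the height. The same holds at a row, except that for even $j$ the columns $b_j$ and $b_{j+1}$ are exchanged at every row other than $a_j,a_{j+1},a_{j+2}$ (see Figure~\ref{fig:twist}). We \emph{unroll} a journey of cross edges by fixing an integer index for its first vertex, and giving integer indices to the following vertices so that each edge $a_ib_j$ satisfies $0\le j-i\le m-1$. This gives the following.

\begin{observation}
\label{obs:mono}
Along an unrolled journey, the row index $i$ never increases and $\lfloor j/2\rfloor$ never decreases, where $j$ is the column index. For even $j$, a step from column $j$ to column $j+1$ passes through $a_j$ or $a_{j+2}$, and a step from column $j+1$ to column $j$ passes through a row other than $a_j,a_{j+1},a_{j+2}$.
\end{observation}

For each even $j$, we define a \emph{block} with vertices
\[
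p=a_j,\quad q=a_{j+1},\quad p'=a_{j+2},\quad c=b_j,\quad d=b_{j+1}.
\]
We write $\bar q=a_{j-1}$ and $\bar d=b_{j-1}$ for the corresponding vertices of the preceding block. The \emph{initial} edges of the block are $pc,pd,qd$, and its \emph{final} edges are $p'd,p'c,qc$. Cross edges that are neither initial nor final for any block are \emph{inner}. At each vertex, the initial edges precede all other cross edges.

The \emph{mirror} map $a_i\mapsto a_{2-i}$, $b_j\mapsto b_{1-j}$ changes each cross label $\lambda$ into $m-1-\lambda$. It maps blocks to blocks, exchanging the roles of $p$ and $p'$, of $c$ and $d$, and of initial and final edges.

\subsection{Forced Edges}

Fix a spanner $H$. A block is \emph{braced} if some row is joined to both $c$ and $d$ by inner edges of $H$.

\begin{lemma}
\label{lem:forced}
Every block has the following properties.
\begin{enumerate}
\item $qd,p'd\in H$.
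\item If $pd\notin H$, then $pc,p'c\in H$, and some column $b\notin\{c,d\}$ has $pb,qb\in H$.
\item If $p'c\notin H$, then $qc\in H$, and some column $b\notin\{c,d\}$ has $p'b,qb\in H$.
\item If the block is not braced, then $pc,qc\in H$.
\item If neither the block nor the preceding one is braced, then some row $r\ne p$ has $r\bar d,rc\in H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Unroll journeys from $p,q,p'$ starting at indices $j,j+1,j+2$. By Observation~\ref{obs:mono}, their column indices lie in $[j,j+m-1]$, $[j,j+m]$, and $[j+2,j+m+1]$, respectively.
\begin{enumerate}
\item A journey from $q$ to $d$ ends at index $j+1$, so its first column has index $j+1$. A journey from $p'$ to $d$ ends at index $j+m+1$, so its last row has index $j+2$.
\item A journey from $p$ to $d$ uses only columns $j$ and $j+1$. Without $pd$, it must be $(p,c,p',d)$. A journey from $q$ to $\bar d$ ends at index $j+m-1$, so it uses only rows $j+1$ and $j$. If it is the edge $q\bar d$, take $b=\bar d$, since $p\bar d\in H$ by item 1. Otherwise it is $(q,b,p,\bar d)$, where $b$ has index in $[j+1,j+m-1]$, and $b\ne d$ because $pd\notin H$.
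\item A journey from $p'$ to $c$ ends at index $j+m$, so it uses only rows $j+2$ and $j+1$. Without $p'c$, it is $(p',b,q,c)$, where $b$ has index in $[j+2,j+m-1]$.
\item No journey steps from column $j+1$ to column $j$. A journey from $p$ to $c$ ends at index $j$, so it is the edge $pc$. A journey from $q$ to $c$ cannot end at index $j$, so it ends at index $j+m$ and is the edge $qc$.
\item A journey from $\bar q$ to $c$, unrolled from $j-1$, ends at index $j$. Its first column has index at least $j-1$. As the two blocks are not braced, its column indices increase. So it is $(\bar q,\bar d,r,c)$, or it is the edge $\bar qc$, in which case we take $r=\bar q$ and use item 1. In both cases $rc$ has height one more than $r\bar d$, so $r\ne p$.\qedhere
\end{enumerate}
\end{proof}

Next we account for the edges that are not cross edges. Let $\omega=1$ if $q$ has an inner edge in $H$, and $\omega=0$ otherwise. Let $\kappa(c)=1/2$ if $pc\notin H$, and $\kappa(q)=1-\omega/2$ if $qc\notin H$. All other values of $\kappa$ are zero.

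\begin{lemma}
\label{lem:kappa}
The sum of $\kappa$ over all vertices is at most the number of non-cross edges of $H$.
\end{lemma}

\begin{proof}
A journey from $c$ to $\bar d$ that starts with a cross edge uses only cross edges. Unrolled from $j$, it ends at index $j+m-1$, so its only row is $p$. Hence if $pc\notin H$, then $c$ is incident to a column--column edge of $H$. These edges pay for all values $\kappa(c)$.

Let $\Gamma$ be a component of the graph formed by the rows and the row--row edges of $H$. It suffices to show that $\kappa$ sums to at most $|\Gamma|-1$ on $\Gamma$. This is clear if $\kappa$ vanishes on some vertex of $\Gamma$, so suppose that $\Gamma$ consists of odd rows $q$ whose edge $qc$ is missing. A journey from an even row enters $\Gamma$ using only cross edges. The edge by which it enters is not of the form $qd$, which is the first cross edge at $d$, so it is inner. Hence some $q\in\Gamma$ has $\kappa(q)=1/2$.

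Consider the block of this $q$. A journey of cross edges from $p$ to $q$ would end at index $j+1-m$, and thus with the missing edge $cq$. So a journey from $p$ to $q$ enters $\Gamma$ at a second vertex, which also has $\kappa=1/2$.
\end{proof}

\subsection{Charging the Inner Edges}

We may assume that $|H|\le3n$. Fix an integer $L\ge2$. Let $K_0=2$ and $K_{\nu+1}=K_\nu+3L(K_\nu+1)^3+2$, and suppose that $m>4K_L$. For some $\nu<L$, at most $3n/L$ cross edges of $H$ satisfy $K_\nu\le\min(h,m-1-h)<K_{\nu+1}$. Call them \emph{border} edges, and put $K=K_\nu$ and $M=3L(K+1)^3$.

A cross edge is \emph{early} if $h<K$, \emph{late} if $h\ge m-K$, and \emph{middle} otherwise. We call these classes \emph{periods}. Let $G^-$, $G^+$, and $G^0$ be the graphs on all $n$ vertices formed by the early, late, and middle \emph{inner} edges of $H$. A vertex is \emph{active} if its component in $G^0$ has at least $L$ vertices. A component of $G^-$ or $G^+$ receives a \emph{row mark} if it contains an active row, and a \emph{column mark} if it contains an active column. It receives both marks if it contains an endpoint of a border edge.

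Let $I^-(v)$ be the set of vertices that $v$ reaches using only initial edges of $H$. Let $I^+(v)$ be the set of vertices that reach $v$ using only final edges of $H$.

\begin{lemma}
\label{lem:marks}
For every row $a$, both marks occur among the components of $G^-$ that meet $I^-(a)$. For every column $b$, both marks occur among the components of $G^+$ that meet $I^+(b)$.
\end{lemma}

\begin{proof}
By the mirror map, it suffices to prove the first statement for any vertex $v$, row or column, that reaches all vertices of the other side by cross edges of $H$. We may assume that no component meeting $I^-(v)$ contains an endpoint of a border edge. Unroll journeys from the index $i$ of $v$. Their rows lie in $[i-m,i]$ and their columns lie in $[i-1,i+m-1]$.

Consider the longest prefix of early edges of such a journey, and let $x$ be its last vertex. In this prefix, initial edges come first, so $x$ lies in a component meeting $I^-(v)$. It is a row in $[i-K,i]$ or a column in $[i-1,i+K-1]$. The next edge, if there is one, is not a border edge, so its height is at least $K+M+2$. Labels differ from heights by at most $2/3$, so no later edge is early.

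We use two families of $M$ destinations, indexed by $1\le\ell\le M$. Each destination has only one possible index in the ranges above.
\begin{itemize}
\item Take the columns $i+\ell$ if $v$ is a row, and the rows $i-m+\ell$ if $v$ is a column. All columns of the journeys are at most $i+M+1$. If $x$ were a row, then the next edge would have height at most $K+M+1$. So $x$ is a column whenever the journey continues.
\item Take the columns $i+m-1-\ell$ if $v$ is a row, and the rows $i-\ell$ if $v$ is a column. All rows of the journeys are at least $i-M$. If $x$ were a column, then the next edge would have height less than $K+M$. So $x$ is a row whenever the journey continues.
\end{itemize}
It remains to show that, in each family, some journey continues from an active $x$. Suppose not, and count the destinations. At most $2(K+1)$ journeys end at $x$. The others stay in at most $K+1$ components of $G^0$, each with fewer than $L$ vertices, until they end or take their first late edge. There are at most $(K+1)LK$ choices for this edge, since every vertex is incident to $K$ late edges. After a late edge with indices $(i',j')$, Observation~\ref{obs:mono} confines the journey to rows in $[i'-K,i']$ and columns in $[j'-1,j'+K-1]$. The number of destinations is thus at most
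\[
2(K+1)+(K+1)L+2KL(K+1)^2<M,
\]
which is a contradiction.
\end{proof}

We now define three charges $w^-$, $w^+$, and $w^0$ on the vertices. In each component of $G^-$, choose a root, preferring an even row, then an odd column, then an even column. Let $w^-$ be half the number of marks of the component at the root, and $1$ at all its other vertices. Define $w^+$ from $G^+$ in the same way, preferring an even row, then an even column, then an odd column. In each component of $G^0$ with at least one edge and fewer than $L$ vertices, choose a column as root and let $w^0=1$ at all other vertices. Elsewhere $w^0=0$.

All charges are multiples of $1/2$, and $w^\pm(v)$ is always at least half the number of marks of the component of $v$ in $G^\pm$. We write $w^-(p,c,d)$ for $w^-(p)+w^-(c)+w^-(d)$, and so on.

\begin{lemma}
\label{lem:total}
The sum of the three charges over all vertices exceeds the number of inner edges of $H$ by at most $13n/L$.
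\end{lemma}

\begin{proof}
Let $W$ be the number of active vertices. Border edges have at most $6n/L$ endpoints, so the sum of $w^\pm$ is at most $|E(G^\pm)|+W/2+6n/L$. The active vertices form at most $n/L$ components of $G^0$, so the sum of $w^0$ is at most $|E(G^0)|-W+n/L$. Add the three bounds.
\end{proof}

\subsection{The Weight of a Block}

Let $\chi$ be the number of initial and final edges of a block that belong to $H$, plus $\kappa(c)+\kappa(q)$. The \emph{weight} of the block is $\chi+\phi+\psi$, where
\[
\phi=w^-(p,c,d)+w^+(p',c,d)+w^0(c,d),\qquad \psi=w^-(q)+w^+(q)+w^0(q).
\]
No edge or charge is counted in two blocks. By Lemmas~\ref{lem:kappa} and~\ref{lem:total}, the weights sum to at most $|H|+13n/L$.

A block is \emph{clean} if none of its five vertices is incident to a border edge. If two edges of $H$ are incident to vertices of clean blocks and their heights differ by one, then they are in the same period. The order of the initial and final edges gives
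\begin{equation}
\label{eq:I}
I^-(p)\subseteq\{p,c,d\},\quad I^-(q)\subseteq\{q,d,p\},\quad I^+(d)\subseteq\{p',c,d\},\quad I^+(c)\subseteq\{q,c,p'\}.
\end{equation}

\begin{lemma}
\label{lem:block}
A clean block has weight at least $8$. If its weight is exactly $8$, then:
\begin{enumerate}
\item it is not braced;
\item $w^-(c)=w^+(d)=w^0(c)=w^0(d)=0$;
\item in each of $G^-$ and $G^+$, the vertex $q$ is isolated or its component contains an even row.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:marks} and~\eqref{eq:I}, both $w^-(p,c,d)$ and $w^+(p',c,d)$ are at least $1$, so $\phi\ge2$. Also $\psi\ge\omega$. Indeed, $q$ is never the root of a component with an edge, and if $q$ is active then $w^-(q),w^+(q)\ge1/2$.

By Lemma~\ref{lem:forced}, the initial edges and $\kappa(c)$ contribute $2$ to $\chi$ if $pd\notin H$, and at least $5/2$ otherwise. The final edges and $\kappa(q)$ contribute $2$ if $p'c\notin H$, and at least $3-\omega/2$ otherwise. At least one of $pd$ and $p'c$ is in $H$, and both are if $\omega=0$. Hence $\chi+\omega\ge11/2$.

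Suppose that the block is braced. The two edges of the brace are in the same period, so $c$ and $d$ share a component of $G^-$, $G^+$, or $G^0$. In the first case, one of them is not the root and has charge $1$, while the other one and $p$ still account for both marks. So $w^-(p,c,d)\ge2$. The second case is symmetric. In the third case, if $c$ and $d$ are not active, then $w^0(c,d)\ge1$. If they are active, then each has a column mark in $G^-$, and one of $p,c,d$ has a row mark. So $w^-(p,c,d)\ge3/2$, and likewise $w^+(p',c,d)\ge3/2$. In all cases $\phi\ge3$, and the weight is at least $17/2$.

Suppose that the block is not braced. Then $pc,qc\in H$, so $\chi=4+|H\cap\{pd,p'c\}|$ and $\chi+\omega\ge6$. The weight is thus at least $8$. If it equals $8$, then
\[
w^-(p,c,d)=w^+(p',c,d)=1,\qquad w^0(c,d)=0,\qquad \psi=\omega,\qquad \chi+\omega=6.
\]
Applying Lemma~\ref{lem:marks} to $I^-(q)$ and $I^+(c)$, we see that $w^-(q)=0$ implies $w^-(c)=0$, and that $w^+(q)=0$ implies $w^+(d)=0$. There are three cases.

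\smallskip\noindent\emph{Case 1: $pd,p'c\in H$.} Then $\psi=\omega=0$, and both remaining claims follow.

\smallskip\noindent\emph{Case 2: $pd\notin H$.} Then $I^-(p)\subseteq\{p,c\}$, so $w^-(p,c)\ge1$ and $w^-(d)=0$. Since $I^-(q)\subseteq\{q,d\}$, the component of $q$ in $G^-$ has both marks. So $w^-(q)=1$ and $w^+(q)=w^0(q)=0$. It follows that $w^+(d)=0$ and that all inner edges of $q$ in $H$ are early. The edges $pb$ and $qb$ of Lemma~\ref{lem:forced}.2 have heights differing by one, so both are early and inner. Thus $p$ is in the component of $q$, which gives $w^-(p)=1$ and $w^-(c)=0$.

\smallskip\noindent\emph{Case 3: $p'c\notin H$.} This is the mirror image of Case 2, using Lemma~\ref{lem:forced}.3.
\end{proof}

\begin{lemma}
\label{lem:pair}
Two consecutive clean blocks have total weight at least $33/2$.
\end{lemma}

\begin{proof}
Otherwise both have weight exactly $8$, since weights are multiples of $1/2$. By Lemma~\ref{lem:block}, neither is braced and $w^-(c)=w^+(\bar d)=w^0(c)=w^0(\bar d)=0$. Let $r\ne p$ be the row of Lemma~\ref{lem:forced}.5. The edges $r\bar d$ and $rc$ are in the same period.

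Suppose that they are early, so that $rc$ is an edge of $G^-$. If $r$ is even, or if $r=\bar q$, then the component of $c$ contains an even row (in the latter case by Lemma~\ref{lem:block}.3). Otherwise $r\bar d$ is inner too, and the component contains the odd column $\bar d$. So $c$ is not the root, and $w^-(c)=1$.

Suppose that they are late, so that $r\bar d$ is an edge of $G^+$. If $r$ is even, or if $r=q$, then the component of $\bar d$ contains an even row. Otherwise it contains the even column $c$. So $w^+(\bar d)=1$.

Finally, if they are middle, then $c$ and $\bar d$ share a component of $G^0$. Either $c$ is active and $w^-(c)\ge1/2$, or $w^0(c,\bar d)\ge1$. Each case is a contradiction.
\end{proof}

\begin{theorem}
\label{th:lower}
For $n$ divisible by $4$, every spanner of the twisted clique on $n$ vertices has at least $\frac{33}{16}n-o(n)$ edges. In particular, some simple temporal cliques have no spanner with at most $2n-3$ edges.
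\end{theorem}

\begin{proof}
Form $\lfloor n/8\rfloor$ disjoint pairs of consecutive blocks. A border edge touches at most three blocks, so at most $9n/L$ pairs contain a block that is not clean. Weights are non-negative, so Lemma~\ref{lem:pair} gives
\[
|H|\ \ge\ \frac{33}{2}\left(\frac n8-1-\frac{9n}{L}\right)-\frac{13n}{L}\ \ge\ \frac{33}{16}\,n-\frac{162\,n}{L}-17.
\]
This holds for every fixed $L\ge2$ and all sufficiently large $n$.
\end{proof}

\section{Open Questions}
\label{sec:open}

Let $f(n)$ be the least number such that every temporal clique on $n$ vertices has a spanner with at most $f(n)$ edges. Our results show that
\[
\frac{33}{16}\ \le\ \limsup_{n\to\infty}\frac{f(n)}{n}\ \le\ \frac52 .
\]
In the upper bound, the only linear term beyond $2n$ comes from the edges (D1).

\begin{question}
Does $f(n)/n$ converge, and what is its limit?
\end{question}

\noindent The proof of Theorem~\ref{th:lower} needs very large values of $n$, although the construction itself is small and periodic.

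\begin{question}
What is the smallest $n$ with $f(n)>2n-3$?
\end{question}

\begin{question}
Is $f(n)\le5n/2$ for every $n$?
\end{question}

\section{Concluding Remarks}
\label{sec:conclusion}

We lowered the leading constant for spanners of temporal cliques from $7$ to $5/2$, and showed that it cannot be lowered to $2$. The upper bound holds for non-strict journeys under any labelling. Both bounds hold for strict journeys in simple cliques. Thus, when the times of the calls are prescribed, gossiping can require linearly more calls than when they are chosen freely, even if every pair of vertices has an opportunity to communicate.

\end{document}
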